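\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}

\begin{document}

\title{Quantum rotor spectrum of the rotational Nambu--Goldstone mode in Bose--Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exact $N$-body spectrum of a trapped rotating Bose gas whose mean-field ground state breaks cylindrical symmetry. We prove that the rotational zero mode of the Bogoliubov--de Gennes equations becomes a tower of eigenstates with excitation energies at most of order $1/N$, in both the mean-field and the dilute Gross--Pitaevskii limit. In the mean-field limit, for a $k$-fold symmetric vortex array that is unique and nondegenerate up to symmetries, we determine all low-lying levels. They are those of a free rotor and of Bogoliubov quasiparticles, linked by a selection rule modulo $k$. We also resolve the tower itself: the two lowest excitation energies add up asymptotically to $\hbar^2k^2$ divided by the moment of inertia. We verify the hypotheses for rings of any number $k\ge2$ of vortices, and close with the quantum revival time of an array.
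\end{abstract}

\maketitle

A spontaneously broken continuous symmetry implies gapless Nambu--Goldstone excitations \cite{NG}. The eigenstates of a finite quantum system, however, can be chosen to have definite symmetry. Anderson argued that the order then shows itself in a tower of low-lying levels, those of a heavy rotor whose coordinate is the orientation of the order parameter \cite{Anderson}. For lattice models there are rigorous upper bounds on the energies of such towers \cite{Tower}. The same picture describes the rotational bands of nuclei, where the inertia of the rotor is calculated from the Thouless--Valatin linear response formula \cite{TV,MW}.

A vortex array in a cylindrically trapped Bose--Einstein condensate breaks both the U(1) phase symmetry and the SO(2) rotation symmetry. Following numerical evidence \cite{Simula}, Polkinghorne and Simula showed that its Bogoliubov--de Gennes (BdG) equations have two exact zero modes, the condensate $\phi$ and its angular derivative $L_z\phi$ \cite{PS}. The same pair occurs in the lowest Landau level \cite{JBM}. These are statements about a linearised classical field. At fixed atom number the U(1) mode is only a global phase, but the SO(2) mode should govern the lowest excitations of the $N$-body Hamiltonian.

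It is precisely this mode that has obstructed the rigorous many-body theory. The leading order energy and the condensation of rotating gases are understood \cite{LS,NRS,LNR}, and so is the excitation spectrum when the mean-field minimisers are isolated and nondegenerate \cite{LNSS,NS}. For broken rotation symmetry, Nam and Seiringer proved that the number of levels near the Bogoliubov ground state energy diverges with $N$. They left open the spectrum, and even whether the correction to the mean-field energy is bounded \cite{NS}. Brooks and Seiringer later obtained this correction for the ground state of translation invariant gases, and noted that their method extends to other symmetries \cite{BS}.

Here we show what the second zero mode becomes in the exact quantum problem. We first prove that symmetry breaking alone forces a tower of levels on the scale $1/N$. For nondegenerate arrays in the mean-field limit we then derive the whole low-energy spectrum at each angular momentum, and the exact coefficient of the $1/N$ splitting. Next we exhibit vortex rings that satisfy our hypotheses. Finally we compare with earlier analyses and discuss the long-time dynamics of an array.

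Let us consider $N$ bosons in two or three dimensions, in a frame rotating at angular frequency $\Omega$. In units with $\hbar$ and the atomic mass equal to one,
\begin{equation}
H_N=\sum_j h_j+\sum_{i<j}w_N({\bf r}_i-{\bf r}_j),
\end{equation}
where $h=-\nabla^2/2+V-\Omega L_z$. The trap $V$ is continuous and cylindrically symmetric, and $V-\Omega_1^2r_\perp^2/2\to\infty$ at infinity for some $\Omega_1>|\Omega|$. Thus $h$ has discrete spectrum and, after adding a constant, $h\ge1$ and $|L_z|\le Ch$. Throughout, $C$ and $c$ denote positive constants independent of $N$.

In the \emph{mean-field limit} $w_N=w/(N-1)$, with $w$ bounded and radial. In the \emph{dilute limit}, which we take in three dimensions, $w_N=N^2w(N{\bf r})$, with $w\ge0$ radial and of finite range. The energy functional for normalised $u$ is
\begin{equation}
\mathcal E[u]=\langle u,hu\rangle+\tfrac12\int|u|^2\,(w*|u|^2)\,d{\bf r}.
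\end{equation}
In the dilute limit $w$ is replaced here by $g\delta({\bf r})$, where $g/4\pi$ is the scattering length of $w$, which gives the Gross--Pitaevskii functional. We write $e=\min\mathcal E$. The eigenvalues of $H_N$ at total angular momentum $\hat L=L$ are $E_1(L)\le E_2(L)\le\dots$, and $\Psi_0$ is a ground state with energy $E_0$ and angular momentum $L_0$.

We use the following condensation theorem, valid in both limits \cite{LS,NRS,LNR}. One has $E_0=Ne+o(N)$, and any sequence of states with energy $Ne+o(N)$ has a subsequence whose $n$-body density matrices converge in trace norm, for all $n$, to averages of $|u^{\otimes n}\rangle\langle u^{\otimes n}|$ over one probability measure on the minimisers of $\mathcal E$. Consequently, for bounded functions $F_a$, the collective variables
\begin{equation}
X_a=N^{-1}\sum_jF_a({\bf r}_j)
\end{equation}
concentrate on the set of values $X_a[u]=\int F_a|u|^2$ taken by minimisers, because all their moments converge.

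Suppose then that no minimiser has a cylindrically symmetric density, as is known to happen at strong coupling \cite{Seiringer}. Our first result is that, in either limit, there is an integer $\kappa\ge1$ such that
\begin{equation}
0\le E_1(L_0+j\kappa)-E_0\le Cj^2/N
\label{tower}
\end{equation}
for all large $N$ and all integers $j$. Neither uniqueness nor nondegeneracy is needed.

To show Eq.~(\ref{tower}), let $K[\Psi]=\langle\Psi,(H_N-E_0)\Psi\rangle\ge0$. Functions of the positions commute with the interaction. Hence, for real $\vartheta$,
\begin{equation}
K[e^{is\vartheta}\Psi]=K[\Psi]+sJ[\Psi]+s^2G[\Psi],
\label{twist}
\end{equation}
where $G[\Psi]=\frac12\|\Psi\nabla\vartheta\|^2$ and $J[\Psi]={\rm Re}\sum_j\langle\Psi\nabla_j\vartheta,(-i\nabla_j-\Omega\,{\bf e}_z\times{\bf r}_j)\Psi\rangle$. For real $\eta_1,\eta_2$ with $\eta_1^2+\eta_2^2=1$ we also have the localisation formula
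\begin{equation}
\sum_{i=1,2}K[\eta_i\Psi]=K[\Psi]+\tfrac12\sum_{i=1,2}\|\Psi\nabla\eta_i\|^2 .
\label{ims}
\end{equation}
Here $\nabla$ acts on all $N$ positions. If the $F_a$ are smooth with compact support, any fixed smooth function of $X=(X_a)$ has squared gradient at most $C/N$.

Each minimiser has $X_a[u]\ne0$ for some such function of the form $F_a=f_a(r_\perp,z)e^{il_a\theta}$ with $l_a\ge1$. The minimisers form a compact set. So there are finitely many $F_a$ and a $\delta>0$ with $\max_a|X_a[u]|\ge3\delta$ for every minimiser. By condensation, for each large $N$ there is an index $a$ such that $|X_a|\ge2\delta$ with probability at least $c$ in $\Psi_0$.

Let $\eta_1(|X_a|)$ vanish below $\delta$ and equal one above $2\delta$. Then $\|\eta_1\Psi_0\|^2\ge c$, and Eq.~(\ref{ims}) gives $K[\eta_1\Psi_0]\le C/N$. With $\kappa$ the least common multiple of the $l_a$, the states
\[
\Psi_j=(X_a/|X_a|)^{j\kappa/l_a}\,\eta_1\Psi_0
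\]
have angular momenta $L_0+j\kappa$. The terms linear in $j$ cancel in Eq.~(\ref{twist}), so $K[\Psi_j]+K[\Psi_{-j}]\le C(1+j^2)/N$. Both terms are nonnegative, and Eq.~(\ref{tower}) follows.

To find the spectrum itself we now take the mean-field limit and make two assumptions.

(A) All minimisers arise from one, $\phi$, by rotations and global phase changes. The rotations preserving $|\phi|^2$ form a finite group $C_k$, and they change $\phi$ only by a phase. Thus $\phi$ contains only angular momenta congruent to some $m_0$ modulo $k$.

(B) The second variation of $\mathcal E$ on the unit sphere at $\phi$ vanishes only along the two symmetry directions. This is the Morse--Bott condition used in Ref.~\cite{FHT}.

Let $\Pi$ project orthogonally to $\phi$, let $\mu$ be the chemical potential, and put $\ell=\langle\phi,L_z\phi\rangle$ and $\zeta=(L_z-\ell)\phi$. The number conserving BdG equation for $\xi\perp\phi$ is $i\partial_t\xi=\mathcal L\xi$, with the real-linear operator
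\begin{equation}
\mathcal L\xi=\Pi\big[(h+w*|\phi|^2-\mu)\xi+2\phi\,w*{\rm Re}(\phi^*\xi)\big].
\end{equation}
It is symmetric and nonnegative for the inner product ${\rm Re}\langle\cdot,\cdot\rangle$. The second zero mode of Ref.~\cite{PS} reads $\mathcal L(i\zeta)=0$, and by (B) it spans the kernel. As $\zeta$ is orthogonal to $i\zeta$, there is a unique $\xi_\Omega$ orthogonal to the kernel with $\mathcal L\xi_\Omega=\zeta$. We define
\begin{equation}
I=2\,{\rm Re}\langle\zeta,\xi_\Omega\rangle>0 .
\end{equation}
Differentiating the stationary equation shows that $I=d\ell/d\Omega$, the Thouless--Valatin moment of inertia per particle.

Let $\omega_q>0$ be the nonzero BdG frequencies. Their modes carry angular momenta $m_q$ relative to the condensate, defined modulo $k$. Let $\varepsilon_1(\nu)\le\varepsilon_2(\nu)\le\dots$ list the sums $\sum_qn_q\omega_q$ over all occupation numbers with $\sum_qn_qm_q\equiv\nu\pmod k$. Our second result is that, for each fixed $n$ and uniformly for $|L-N\ell|\le C\sqrt N$,
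\begin{equation}
E_n(L)=Ne+E_{\rm B}+\frac{(L-N\ell)^2}{2NI}+\varepsilon_n(\nu)+o(1),
\label{spectrum}
\end{equation}
where $\nu=L-Nm_0$ and $E_{\rm B}$ is the bottom of the spectrum of the Bogoliubov Hamiltonian. No other levels stay at finite excitation energy, since $E_1(L)-E_0\to\infty$ whenever $|L-N\ell|/\sqrt N\to\infty$.

The error in Eq.~(\ref{spectrum}) is far too large to resolve the bottom of the tower. Our third result gains the missing factor of $N$. In the same range of $L$, for every simple level $\varepsilon_n(\nu)$,
\begin{equation}
E_n(L+k)-2E_n(L)+E_n(L-k)=\frac{k^2+o(1)}{NI}.
\label{curv}
\end{equation}
This applies in particular to $\varepsilon_1(0)=0$. For any fixed $\Delta<\min_q\omega_q$ and large $N$, Eq.~(\ref{spectrum}) shows that each level below $E_0+\Delta$ is the lowest one of a sector $L=L_0+jk$. Summing Eq.~(\ref{curv}) gives these levels as
\begin{equation}
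E_1(L_0+jk)-E_0=\frac{k^2}{2NI}\big[j^2-2d_Nj+o(j^2)\big],
\label{rotor}
\end{equation}
where $|d_N|\le1/2$ because $j=0$ is the minimum. The offset $d_N$ cancels from the sum of the two lowest excitation energies $\Delta_1,\Delta_2$ of $H_N$, counted with multiplicity, so that
\begin{equation}
\lim_{N\to\infty}N(\Delta_1+\Delta_2)=k^2/I .
\label{gaps}
\end{equation}

The proofs rely on the excitation representation of Ref.~\cite{LNSS}. Every state is uniquely $\Psi=\sum_{n\le N}\phi^{\otimes(N-n)}\otimes_s\Phi_n$, where $\Phi_n$ describes $n$ particles orthogonal to $\phi$. We identify $\Psi$, isometrically, with the Fock vector $(\Phi_0,\dots,\Phi_N)$. Let $\mathcal N$ count these particles, let $d\Gamma$ denote second quantisation, and put $\mathbb T=d\Gamma(\Pi h\Pi)$. Then $\mathbb T\ge\mathcal N$, and $\mathbb T$ has compact resolvent. For a one-body observable $O$ with zero mean in $\phi$,
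\begin{align}
N^{-1/2}\sum_jO_j={}&\big[a^\dagger(O\phi)\sqrt{1-\mathcal N/N}+{\rm h.c.}\big]\notag\\
&+N^{-1/2}d\Gamma(\Pi O\Pi).
\label{onebody}
\end{align}

The Bogoliubov Hamiltonian $\mathbb H$ is the normal ordered quantisation of the classical form ${\rm Re}\langle\xi,\mathcal L\xi\rangle$. Theorem 1 of Ref.~\cite{NS}, which needs no nondegeneracy, bounds the square of $H_N-Ne-\mathbb H$ on $\mathcal N\le N$ by $C(\mathbb T\mathcal N^2+1)/N$. Taking square roots,
\begin{equation}
\pm(H_N-Ne-\mathbb H)\le CN^{-1/2}(\mathcal N^{1/2}\mathbb T+1).
\label{ns}
\end{equation}
We also use the standard theory of quadratic Hamiltonians with one-body part $\Pi h\Pi$ plus a bounded operator and a square integrable pairing kernel \cite{LNSS,NNS}. If the classical form is strictly positive, such a Hamiltonian lies between $c\mathbb T-C$ and $C(\mathbb T+1)$, and a unitary Bogoliubov transformation diagonalises it.

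To show Eq.~(\ref{spectrum}), we first separate the zero mode in $\mathbb H$. The fields $B(\xi)=a^\dagger(\xi)+a(\xi)$ obey $[B(\xi),B(\xi')]=2i\,{\rm Im}\langle\xi,\xi'\rangle$ and $i[\mathbb H,B(\xi)]=B(\mathcal Li\xi)$. Hence $\hat P=B(\zeta)$ and $\hat Q=B(-i\xi_\Omega)/I$ satisfy
\[
[\hat Q,\hat P]=i,\quad[\mathbb H,\hat P]=0,\quad i[\mathbb H,\hat Q]=\hat P/I .
\]
By (B), adding to $\mathbb H$ a positive multiple of the square of any field that does not commute with $\hat P$ makes the classical form strictly positive. Thus $\mathbb H+\hat Q^2/(2I)$ can be diagonalised, and $(\hat Q+i\hat P)/\sqrt2$ is one of its normal modes, with frequency $1/I$. Calling the others $b_q$, we obtain
\begin{equation}
\mathbb H=E_{\rm B}+\frac{\hat P^2}{2I}+\sum_q\omega_qb_q^\dagger b_q .
\label{normal}
\end{equation}

The operator $R=\exp[2\pi i(\hat L-Nm_0)/k]$ acts on Fock space independently of $N$, and commutes with $\mathbb H$, $\hat P$ and $\hat Q$. We say that a state has charge $\nu$ if $R=e^{2\pi i\nu/k}$ on it, and choose $b_q^\dagger$ to add the charge $m_q$. The vacuum of the normal modes has charge zero, because it is unique and overlaps the bare vacuum.

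Second, we construct an exact collective angle. By (A) we can choose finitely many $F_a$ as above, with $X_a[\phi]\ne0$ and with $k$ the greatest common divisor of the $l_a$. Rotating all particles by $\alpha$ multiplies $X_a$ by $e^{il_a\alpha}$. The curve $Y_a(\alpha)=e^{il_a\alpha}X_a[\phi]$ is therefore an embedded circle of period $2\pi/k$.

Let $D$ be the distance from $X$ to this circle. For small $\delta$ and $D<4\delta$, the nearest point $Y(\Theta)$ is unique and depends smoothly on $X$. We take $-\pi/k<\Theta\le\pi/k$, and set $\Theta=0$ for $D\ge4\delta$. Where $D<4\delta$, a rotation shifts $\Theta$ by the rotation angle modulo $2\pi/k$.

The linearisation of $\Theta$ at $Y(0)$ is
\[
y=\frac{{\rm Re}\langle Y'(0),X\rangle}{|Y'(0)|^2}=N^{-1}\sum_jf({\bf r}_j).
\]
The function $f$ is real, smooth and $C_k$ invariant, with $\int f|\phi|^2=0$ and $\int|\phi|^2\partial_\theta f=1$. Hence the field $\hat y=B(f\phi)$ obeys $[\hat y,\hat P]=i$. We have
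\begin{equation}
|\Theta-y|\le C|X-Y(0)|^2,\qquad|y|\le C|\Theta| .
\label{angle}
\end{equation}
The first bound holds everywhere, by Taylor's theorem and the boundedness of $X$. The second holds for $D<4\delta$, since $y$ vanishes there when $\Theta=0$.

We may discard the configurations on which $\Theta$ is not meaningful. Let $\tilde{\mathcal H}_L$ consist of the states of angular momentum $L$ that vanish for $D>3\delta$, and let $\tilde E_n(L)$ be the min-max values of $H_N$ there. Whenever $E_n(L)\le E_0+C$,
\begin{equation}
0\le\tilde E_n(L)-E_n(L)\le C/N^2 .
\label{dirichlet}
\end{equation}
Indeed, for large $N$ the condensation theorem implies $K[\Psi]\ge cN\|\Psi\|^2$ for all states supported in $D\ge\delta$. Now let $\Psi$ be a unit vector in the span of the first $n$ eigenstates. Equation~(\ref{ims}), with cutoffs switching between $D=\delta$ and $2\delta$, shows that its weight in $D\ge2\delta$ is $O(1/N)$.

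Apply Eq.~(\ref{ims}) again, with $\eta_1=1$ for $D\le2\delta$ and $\eta_1=0$ for $D\ge3\delta$. The gradient term is now $O(N^{-2})$, and $K[\eta_2\Psi]\ge(E_n-E_0)\|\eta_2\Psi\|^2$. Therefore $K[\eta_1\Psi]\le(E_n-E_0)\|\eta_1\Psi\|^2+O(N^{-2})$, which proves Eq.~(\ref{dirichlet}).

For $s\in k\mathbb Z$, multiplication by $e^{is\Theta}$ maps $\tilde{\mathcal H}_L$ unitarily onto $\tilde{\mathcal H}_{L+s}$. From now on $J$ and $G$ refer to $\vartheta=\Theta$. Since Eq.~(\ref{twist}) is nonnegative at $\pm Ms$ for every positive integer $M$, we have, as quadratic forms,
\begin{equation}
\pm sJ\le K/M+Ms^2G,\qquad0\le G\le C/N .
\label{current}
\end{equation}

Third, we pin the orientation and pass to the limit. Take a sequence of unit vectors $\Psi\in\tilde{\mathcal H}_L$ with $K[\Psi]\le C$, where $L$ depends on $N$ and the charge $\nu$ is fixed. Put $t=\sqrt N\Theta$ and $\chi\propto e^{-\sigma t^2/2}$, with $0<\sigma\le1$, normalised so that $\chi^2$ has mean one over the circle. Being even, $\chi$ is Lipschitz on the circle.

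The probability and energy densities of $\Psi$ are rotation invariant, so any function of $\Theta$ multiplying them may be replaced by its mean. The product of $\chi$ and $\partial_t\chi$ has mean zero, and $(\partial_t\chi)^2$ has mean at most $\sigma/2$. It follows that $\Psi\mapsto\chi\Psi$ is an isometry, with
\begin{equation}
K[\chi\Psi]\le K[\Psi]+O(\sigma),\qquad\|t\chi\Psi\|^2\le\frac1{2\sigma}.
\label{pin}
\end{equation}
Here and below $O(\sigma)$ is uniform in $N$. The state $\chi\Psi$ has charge $\nu$ and is annihilated by
\[
A_N=(\hat L-L)/\sqrt N-i\sigma t .
\]

We claim that, along a subsequence, $\chi\Psi$ converges in norm to a Fock vector $\Phi$, that $p_N=(L-N\ell)/\sqrt N$ converges to a finite $p$, and that
\begin{align}
&A\Phi=0,\qquad A=\hat P-p-i\sigma\hat y,\label{ann}\\
&\langle\Phi,\mathbb H\Phi\rangle\le\liminf\langle\chi\Psi,(H_N-Ne)\chi\Psi\rangle .\label{liminf}
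\end{align}
To see this, note that in the state $\chi\Psi$ both $D$ and $\Theta$ tend to zero in probability. By (A), the only minimisers with $X[u]=Y(0)$ are multiples of $\phi$. The condensation theorem thus gives $\langle\mathcal N\rangle=o(N)$.

Equation~(\ref{onebody}) gives $\|(\sqrt Ny-\hat y)\Phi'\|\le CN^{-1/2}\|(\mathcal N+1)\Phi'\|$ for vectors $\Phi'$ with $\mathcal N<N$. Combine this with Eq.~(\ref{ns}) and with $\mathbb H+\hat y^2/2\ge c\mathbb T-C$. For all sufficiently small $\epsilon>0$ and large $N$ we find
\begin{equation}
H_N-Ne+Ny^2\ge c\mathbb T-C\quad\text{on }\mathcal N\le\epsilon N,
\label{coercive}
\end{equation}
with constants independent of $\epsilon$.

Now choose smooth functions $\tau_1,\tau_2$ of $\mathcal N/N$ with $\tau_1^2+\tau_2^2=1$, where $\tau_1$ equals one below $\epsilon/2$ and zero above $\epsilon$. The operators $H_N$ and $Ny^2$ change $\mathcal N$ by at most two, and their parts that change $\mathcal N$ have norm $O(N)$. For either operator $\mathcal O$, the difference
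\[
\mathcal O-\sum_i\tau_i\mathcal O\tau_i=\tfrac12\sum_i[\tau_i,[\tau_i,\mathcal O]]
\]
therefore has norm $O(\epsilon^{-2}/N)$. Set $\Phi_N=\tau_1\chi\Psi$, so that $\|\Phi_N-\chi\Psi\|\to0$. Since $K$ and $y^2$ are nonnegative, $K[\Phi_N]\le K[\chi\Psi]+o(1)$, and $\|\sqrt Ny\Phi_N\|$ is bounded by Eqs.~(\ref{angle}) and (\ref{pin}). Then Eq.~(\ref{coercive}) yields
\[
c\langle\Phi_N,\mathbb T\Phi_N\rangle+(Ne-E_0)\|\Phi_N\|^2\le C_\sigma .
\]

Both terms are nonnegative, because $\phi^{\otimes N}$ has energy $Ne$. Choosing for $\Psi$ the lowest state in $\tilde{\mathcal H}_{L_0}$ shows that $Ne-E_0$ is bounded. The bound on $\mathbb T$ provides a subsequence that converges in norm, and weakly in the form domain of $\mathbb T$. By Eq.~(\ref{ns}), the expectations of $H_N-Ne$ and $\mathbb H$ in $\Phi_N$ differ by at most $C_\sigma\sqrt\epsilon+o(1)$. The form $\mathbb H$ is bounded below, and hence weakly lower semicontinuous on that domain. As $\Phi$ does not depend on $\epsilon$, letting $\epsilon\to0$ gives Eq.~(\ref{liminf}).

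Let $\mathcal D$ be the set of vectors in the domain of $\mathbb T$ with bounded $\mathcal N$. For $\Phi'\in\mathcal D$, Eq.~(\ref{onebody}) shows that $N|X-Y(0)|^2\Phi'$ stays bounded. With Eq.~(\ref{angle}) this gives
\begin{equation}
\frac{\hat L-N\ell}{\sqrt N}\,\Phi'\to\hat P\Phi',\qquad t\Phi'\to\hat y\Phi' .
\label{fields}
\end{equation}
Testing $A_N\chi\Psi=0$ against $\Phi'$, we obtain
\[
p_N\langle\Phi',\chi\Psi\rangle\to\langle(\hat P+i\sigma\hat y)\Phi',\Phi\rangle .
\]
Some $\Phi'$ overlaps $\Phi$, so $p_N$ converges, and Eq.~(\ref{ann}) follows. This proves the claim. It also proves that sectors with $|p_N|\to\infty$ have diverging excitation energy.

Fourth, we evaluate $\mathbb H$ on the kernel of $A$. Since $[\hat y,\hat P]=i$, we may write $\hat y=\hat Q+\gamma\hat P+Z$, with $\gamma$ real and $Z=\sum_q(\beta_qb_q^\dagger+\beta_q^*b_q)$. The function $f\phi$ has finite energy, so $e^{i\hat y}$ preserves the form domain of $\mathbb T$. It shifts $b_q$ by $i\beta_q$, whence $\sum_q\omega_q|\beta_q|^2<\infty$. The unitary operator $W=\exp[i(\hat P-p)Z+i\gamma\hat P^2/2]$ commutes with $\hat P$ and $R$, and satisfies
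\[
W^\dagger\hat yW=\hat Q,\qquad W^\dagger b_qW=b_q+i\beta_q(\hat P-p).
\]

The kernel of $A$ thus consists of the vectors $\Phi=W(\mathcal G\otimes\Xi)$. Here $\mathcal G\propto e^{ipQ-\sigma Q^2/2}$ is normalised, and $\Xi$ is any state of the modes $b_q$. In $\mathcal G$ the operator $\hat P-p$ has mean zero and variance $\sigma/2$. For $\|\Xi\|=1$, Eq.~(\ref{normal}) gives
\begin{align}
\langle\Phi,\mathbb H\Phi\rangle={}&E_{\rm B}+\frac{p^2}{2I}+\sum_q\omega_q\|b_q\Xi\|^2\notag\\
&+\frac\sigma2\Big(\frac1{2I}+\sum_q\omega_q|\beta_q|^2\Big).
\end{align}
The $n$th min-max value of $\mathbb H$ among such vectors of charge $\nu$ is therefore $\Lambda_n+O(\sigma)$, where $\Lambda_n=E_{\rm B}+p^2/(2I)+\varepsilon_n(\nu)$.

If $\tilde E_n(L)-E_0$ is bounded, apply the claim to the first $n$ eigenstates in $\tilde{\mathcal H}_L$ and to their linear combinations. The limits span an $n$-dimensional space of charge $\nu$ in the kernel of $A$. Equations~(\ref{pin}) and (\ref{liminf}), followed by $\sigma\to0$, give
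\begin{equation}
\liminf\,[\tilde E_n(L)-Ne]\ge\Lambda_n .
\label{lower}
\end{equation}

Fifth, we prove the opposite inequality by undoing the pinning. Let $p_N\to p$ with $\nu$ fixed, and let $\Phi$ range over the span of the $n$ lowest vectors of charge $\nu$ just found. Approximate a basis, in the form norm of $\mathbb T$, by vectors in $\mathcal D$ of charge $\nu$. Multiply these by the cutoff $\eta_1$ that vanishes for $D\ge3\delta$. This cutoff commutes with $\hat L$ and $t$, and raises $K$ by $O(1/N)$ at most. It changes each vector by $o(1)$, because $1-\eta_1\le C|X-Y(0)|^2$.

Let the approximation improve sufficiently slowly with $N$. By Eqs.~(\ref{ns}) and (\ref{fields}) we obtain states $\Psi'$, linear in $\Phi$, such that uniformly for $\|\Phi\|=1$
\begin{align*}
&\|\Psi'\|\to1,\qquad\|A_N\Psi'\|\to0,\\
&\|(\hat L-L)\Psi'\|^2/N\le\sigma/2+o(1),\\
&K[\Psi']\le\Lambda_n+Ne-E_0+O(\sigma)+o(1).
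\end{align*}
Decompose $\Psi'=\sum_{s\in k\mathbb Z}e^{is\Theta}\psi_s$, with $\psi_s\in\tilde{\mathcal H}_L$. This represents $\Psi'$ as a function of $t$ with values in $\tilde{\mathcal H}_L$, on which $A_N=-i(\partial_t+\sigma t)$.

Let $c_s$ be the Fourier coefficients of $\chi$, which are real with $\sum_sc_s^2=1$, and put $\Psi=\sum_sc_s\psi_s\in\tilde{\mathcal H}_L$. Then $\chi\Psi$ is the orthogonal projection of $\Psi'$ onto $\chi\tilde{\mathcal H}_L$. For the probability weight proportional to $e^{-\sigma t^2}$ on an interval, the variance of a function is at most $1/(2\sigma)$ times the mean square of its derivative \cite{BL}. Applied to $\Psi'/\chi$, this reads $2\sigma\|\Psi'-\chi\Psi\|^2\le\|A_N\Psi'\|^2$. Hence $\|\Psi\|\to1$, and the states $\Psi$ span $n$ dimensions.

The Cauchy--Schwarz inequality for the positive form $K$, with Eqs.~(\ref{twist}) and (\ref{current}) in each sector, gives
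\begin{align*}
K[\Psi]&\le\sum_sK[\psi_s]\\
&\le(1+M^{-1})K[\Psi']+CM\|(\hat L-L)\Psi'\|^2/N .
\end{align*}
Recall that $Ne-E_0$ is bounded. Letting $N\to\infty$, then $\sigma\to0$, and then $M\to\infty$, we find $\limsup[\tilde E_n(L)-Ne]\le\Lambda_n$. Every sequence with bounded $p_N$ has a subsequence with $\nu$ fixed and $p_N$ convergent. Together with Eqs.~(\ref{dirichlet}) and (\ref{lower}), this proves Eq.~(\ref{spectrum}) and its uniformity.

To show Eq.~(\ref{curv}), we continue the angular momentum into the complex plane. Let $\varepsilon_n(\nu)$ be simple and $p_N\to p$. On the single space $\tilde{\mathcal H}_L$ define the forms
\begin{equation}
K_z=K+z\sqrt NJ+z^2NG,\qquad z\in\mathbb C .
\end{equation}
For $z=s/\sqrt N$ with $s\in k\mathbb Z$, Eq.~(\ref{twist}) shows that $K_z$ is unitarily equivalent to $K$ on $\tilde{\mathcal H}_{L+s}$. Equation~(\ref{current}) with $s=k$ and $M=\lceil\sqrt N\rceil$ gives $\pm\sqrt NJ\le C(K+1)$. Hence, for $|z|\le1$ and uniformly in $N$,
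\begin{equation}
\|(K+1)^{-1/2}(K_z-K)(K+1)^{-1/2}\|\le C|z| .
\end{equation}

By Eq.~(\ref{spectrum}), the $n$th eigenvalue of $K$ is bounded and is isolated by a gap independent of $N$. On a fixed circle around it, the Neumann series for the resolvent of $K_z$ therefore converges for $|z|<z_0$, with $z_0$ independent of $N$. The circle encloses one simple eigenvalue, which is analytic in $z$ \cite{Kato}. For real $z$ it remains the $n$th eigenvalue, by the min-max principle. Adding $E_0-Ne$, we obtain uniformly bounded analytic functions $\lambda_N(z)$ on a fixed disc, with
\[
\lambda_N(s/\sqrt N)=\tilde E_n(L+s)-Ne .
\]

These sampling points become dense on the real diameter. By Montel's theorem, Eq.~(\ref{spectrum}) and the identity theorem, $\lambda_N(z)$ converges locally uniformly to $E_{\rm B}+\varepsilon_n(\nu)+(p+z)^2/(2I)$. Cauchy's formula then gives $\lambda_N''\to1/I$ uniformly near $z=0$. The second difference of $\lambda_N$ with step $k/\sqrt N$ equals $(k^2/N)\lambda_N''$ at an intermediate point. Since the error in Eq.~(\ref{dirichlet}) is $O(N^{-2})$, this proves Eq.~(\ref{curv}).

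To verify that (A) and (B) can be met with repulsive interactions, we construct a ring of $k\ge2$ vortices in two dimensions. In the lowest Landau level orbital $u_m\propto r^me^{im\theta-r^2/2}$, the mean of $r^{2n}$ is $(m+1)\cdots(m+n)$. So there is a monic cubic polynomial $V_1$ in $r^2$ whose mean is $m(m-k)^2$. Let $V=r^2/2+vV_1$ with $v>0$ small.

At $\Omega=1$ the lowest levels with $m=0$ and $m=k$ lie at $1+o(v)$, and all other levels lie above $1+v/3$. The upper bounds are variational. The lower bounds follow from perturbation theory for the bounded minorants $\min(V_1,M)$, whose means exceed $1/2$ for all $m\ne0,k$ once $M$ is large. Adding to $V$ a suitable $o(v)$ multiple of $e^{-r^2}$ makes the two lowest levels coincide.

Now let $w=gw_1$, with $w_1$ a Gaussian of unit integral, and let $\Omega=1+g\Omega'$. On the two-level space, $\mathcal E$ is a quadratic polynomial in the weight $x$ of the orbital $m=k$. Its second derivative is $g\Upsilon$, where
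\begin{equation}
2\pi\Upsilon\to1+4^{-k}\binom{2k}{k}-2^{2-k}>0
\end{equation}
as first $v$ and then the width of $w_1$ tend to zero. Fix both to be small, and fix $\Omega'$ so that the minimum lies at $0<x<1$.

For small $g>0$ every minimiser is close to the two-level space, and the implicit function theorem eliminates the gapped orthogonal component. This changes the reduced energy and its first two derivatives by $O(g^2)$. By symmetry the reduced energy still depends on $x$ alone, so it has a single nondegenerate minimum. This gives (B) and the uniqueness in (A). The minimiser inherits the $C_k$ symmetry, the nonzero $k$th density harmonic, and the $k$ vortices of $\sqrt{1-x}\,u_0+\sqrt x\,u_k$, which completes (A). For these rings $I=k^2[1+O(g)]/(g\Upsilon)$.

Several parts of this picture have been anticipated. The free particle form of a zero mode, Eq.~(\ref{normal}), is familiar from the random phase approximation and from condensate phase diffusion \cite{MW,LY}. Exact diagonalisations in the lowest Landau level have found quasidegenerate angular momentum sectors \cite{CWG}, a Nambu--Goldstone band at vortex nucleation \cite{UN}, and finite size oscillations of the lowest energy as a function of $L$ \cite{Cremon}. In our setting such oscillations come from the periodic term $\varepsilon_1(L-Nm_0)$, which vanishes only in every $k$th sector.

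The trial states for Eq.~(\ref{tower}) adapt ideas from lattice systems \cite{Tower,LSM}. Localising a collective coordinate follows Ref.~\cite{BS}, and localising the excitation number follows Ref.~\cite{LNSS}. To our knowledge, the tower bound in the dilute limit, the spectrum with its selection rule, and the asymptotic exactness of the Thouless--Valatin splitting had not been proved for rotating gases. Under (A) and (B), Eq.~(\ref{spectrum}) answers the question of Nam and Seiringer \cite{NS}.

The rotor spectrum also bears on the comparison between vortex arrays and time crystals made in Ref.~\cite{PS}. An oriented array is a superposition of tower states, and Eq.~(\ref{curv}) shows that neighbouring beat frequencies differ by $k^2/(NI)$ to leading order. At finite $N$ the motion is therefore not a rigid rotation. At the time
\begin{equation}
t_{\rm rev}=2\pi NI/k^2,
\end{equation}
however, Eq.~(\ref{rotor}) gives the $j$th state the relative phase $\pi(j^2-2d_Nj)+o(1)$. Modulo $2\pi$ this is $\pi(1-2d_N)j+o(1)$. Any superposition of the states with $|j|$ below a fixed bound thus revives, up to a rigid rotation and an error that vanishes as $N\to\infty$.

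In conclusion, the rotational zero mode of a vortex array survives in the exact many-body spectrum as a tower of levels on the scale $1/N$. For nondegenerate arrays in the mean-field limit we have found all low-lying levels and the asymptotic splitting of this tower. Our results concern global minimisers at fixed $\Omega$, and we have checked (A) and (B) only for the rings above. Whether they hold for large triangular lattices, and whether Eq.~(\ref{gaps}) persists in the dilute limit, where we have proved only Eq.~(\ref{tower}), remain open.

\end{document}
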